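\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\risk}{\mathcal{R}}
\newcommand{\tY}{\widetilde{Y}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sign}{sign}

\title{A short unconditional proof of efficient $\Z_2$ synchronization on $\Z^d$ with side information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Independent random signs sit on the vertices of $\Z^d$. We see their noisy products along the edges, together with weak Gaussian measurements of the products of all pairs within a fixed large distance. El Alaoui (2021) showed that distant signs can be synchronized efficiently down to the information-theoretic threshold, under a regularity assumption on a spin glass free energy. We give a short, elementary proof that needs no assumption and works for every positive strength of the Gaussian measurements. The algorithm samples the posterior on disjoint cubes, compares neighboring samples through the measurements that run between the cubes, and corrects the remaining errors by dynamic programming on thin strips.
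\end{abstract}

\section{Introduction and main results}

In $\Z_2$ \emph{synchronization} one tries to recover signs on the vertices of a graph, up to a global flip, from noisy observations of their products along the edges. On $\Z^d$, $d\ge2$, Abbe, Massouli\'e, Montanari, Sly and Srivastava~\cite{AMMSS} showed that this can be done efficiently at low noise and cannot be done at high noise. This leaves a question about the noise levels in between:
\begin{quote}
Does an efficient algorithm succeed whenever some estimator does?
\end{quote}
El Alaoui~\cite{EA} gave a conditional positive answer in the presence of weak side information that respects the global flip. This note gives a much shorter proof of that theorem and removes the condition.

We use the model of~\cite{EA}. Let $\Lambda_n=[-n,n]^d\cap\Z^d$ and let $(\theta_u)_{u\in\Lambda_n}$ be independent uniform signs. Fix $p\in(0,\frac12)$ and put $\delta=1-2p$. Each nearest-neighbor edge $uv$ carries an observation $Y^\delta_{uv}$, which is $\theta_u\theta_v$ flipped with probability $p$. Each unordered pair of distinct vertices with $|u-v|_\infty\le L$ carries an observation
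\begin{equation}\label{eq:side}
Y^{\eta,L}_{uv}=\sqrt{\eta/L^d}\;\theta_u\theta_v+Z_{uv},\qquad Z_{uv}\sim \mathcal N(0,1).
\end{equation}
The signs, the flips and the $Z_{uv}$ are all independent. Write $Y$ for the collection of all observations. An estimator is a family of signs $T_{uv}$ computed from $Y$ and independent randomness, and its score is
\[
\risk_{\Lambda_n}(T)=\frac1{|\Lambda_n|^2}\sum_{u,v\in\Lambda_n}\E[T_{uv}\theta_u\theta_v].
\]

The threshold is defined through the model of full range, $L=2n+1$. In that model let
\begin{equation}\label{eq:q}
\varphi_n(\delta,\eta)=\frac1{|\Lambda_n|^2}\sum_{u,v\in\Lambda_n}\E\big[\E[\theta_u\theta_v\mid Y]^2\big],
\qquad
q_{\star\star}(\delta)=\Big(\inf_{\eta>0}\,\liminf_{n\to\infty}\varphi_n(\delta,\eta)\Big)^{1/2},
\end{equation}
and let $\delta_c=\inf\{\delta:q_{\star\star}(\delta)>0\}$. An observer can lower $\delta$ or $\eta$ by adding noise, so $\varphi_n$ is nondecreasing in both. Thus $q_{\star\star}(\delta)>0$ for $\delta>\delta_c$, and the infimum over $\eta$ is a limit as $\eta\to0$. In~\cite{EA} this limit is taken along the values of $\eta$ at which $\varphi_n$ converges, which gives the same number.

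\begin{theorem}\label{thm:main}
Let $d\ge2$, $\delta>\delta_c$, $\eta>0$ and $c\in(0,1)$. There is $L_0=L_0(d,\delta,\eta,c)$ such that, for every $L\ge L_0$, a randomized algorithm with running time $O(n^{2d})$ produces an estimator $T^{(n)}$ satisfying
\[
\risk_{\Lambda_n}(T^{(n)})\ge c\,q_{\star\star}^2(\delta)\qquad\text{for all $n$ with }2n+1\ge L .
\]
\end{theorem}

The case $c=9/10$ is the conclusion of~\cite[Theorem 1.2]{EA}, which is obtained there under an unproved hypothesis and for almost every small $\eta$. As in that paper, the constant in the running time depends on $L$. The impossibility result below $\delta_c$, \cite[Theorem 1.3]{EA}, already has a short unconditional proof, and we do not revisit it.

\section{Discussion and related work}

\noindent\textbf{The original proof.}
The only earlier proof we know is that of~\cite{EA}, and we keep its plan: sample the posterior in each block, regard the sign of the sample's overlap with $\theta$ as a block spin, and synchronize the block spins. In~\cite{EA} the blocks intersect, and two samples are compared on their common vertices. One must then show that the overlap on a part of a block agrees with the overlap on the whole. This takes variational formulas for one-block and two-block free energies, an overlap locking argument, decoupling estimates and the regularity assumption.

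Our blocks are disjoint, and we compare two samples through the measurements~\eqref{eq:side} between their blocks. The noise in these measurements is independent of the samples, so the comparison is a one-dimensional Gaussian test. All we need to know about the posterior is then a lower bound on the overlap in one block. We also replace the multiscale scheme of~\cite{AMMSS,EA} by a single Peierls estimate. The proof uses no result from either paper. Its outside tools are the Efron--Stein inequality and planar duality.

\smallskip\noindent\textbf{Sources of the ingredients.}
Passing labels from block to block along the edges between them is familiar in geometric community detection; see~\cite{GNW}. Deducing concentration of overlaps from concentration of the free energy is a standard method~\cite{BM,CI}. Our one-sided version rests on Nishimori's exact computation of the energy~\cite{N}, and needs neither a limiting free energy nor an average over the signal strength. Peierls' argument was applied to the random-bond Ising model in~\cite{HM}. The form we use, in which a decoding error forces half the edges of a contour to be corrupted, appears in~\cite{DKLP,GRSY}. Decoding on subgraphs of small treewidth is used in~\cite{FRS}, where it is also noted that the estimator of~\cite{GRSY} works on grids of logarithmic height. Joining two vertices by $d$ axis-parallel segments is as in~\cite{AMMSS}.

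\smallskip\noindent\textbf{The range $L$.}
The statement in~\cite{EA} displays no relation between $n$ and $L$. However, that paper fixes $L$ and sends $n\to\infty$ first, and its proof discards the blocks at the boundary, which requires $n\gg L$. Our condition $2n+1\ge L$ includes this regime and reaches the model of full range. We make no unconditional claim for $L\gg n$, where the side information disappears.

\smallskip\noindent\textbf{The regularity assumption.}
There is a further reason to avoid~\cite[Assumption 1]{EA}: as written, it cannot hold above $\delta_c$. Its part A2 concerns the limiting free energy $\tilde f(h,r)$ in a field of strength $h$ along $\theta$ plus a Gaussian field of variance $r$. It asks that $\partial_h\tilde f$ be $C$-Lipschitz in $h\in\mathbb R$, off a countable set, with $C$ independent of $r$. As $\tilde f$ is even and convex in $h$, this gives $\partial_h\tilde f(\lambda,\lambda)\le C\lambda$. Put $f(\lambda)=\tilde f(\lambda,\lambda)$. For almost every $\lambda$, both $\partial_h\tilde f(\lambda,\lambda)$ and $2f'(\lambda)$ equal the limiting mean overlap, so $f(\lambda)\le f(0)+C\lambda^2/4$. For $\eta<1/C$ the function $f(\eta x)-\eta x^2/4$ is then maximized over $x\ge0$ only at $0$, and~\cite[Proposition 6.3 and Lemma 6.4]{EA} give $q_{\star\star}(\delta)=0$. So the conditional statement, read literally, holds vacuously for all $n$ and $L$. This observation plays no part in our proof.

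\paragraph{Organization.}
Section~\ref{sec:alg} gives the algorithm. Section~\ref{sec:ren} states two propositions and derives Theorem~\ref{thm:main} from them. They are proved in Sections~\ref{sec:strips} and~\ref{sec:post}.

\paragraph{Notation.}
We fix $d,\delta,\eta,c$ and write $q=q_{\star\star}(\delta)>0$, $[m]=\{1,\dots,m\}$ and $\sign(0)=1$. Operations on real numbers have unit cost.

\section{The synchronization algorithm}\label{sec:alg}

Fix an integer $K\ge2$ with $(1-1/K)^{2d}>c$. For $L\ge K$, let $\ell$ be the largest odd integer not exceeding $L/K$, and put
\[
N=\ell^d,\qquad a=\sqrt{\eta N/L^d},\qquad m=\lfloor(2n+1)/\ell\rfloor\ge2 .
\]
The coefficient of $\theta_u\theta_v$ in~\eqref{eq:side} is $a/\sqrt N$. As $L\to\infty$, we have $N\to\infty$ and $a\to a_0:=\sqrt{\eta/K^d}>0$.

\paragraph{1.\ Blocks.}
Tile a cube of side $m\ell$ inside $\Lambda_n$ by disjoint cubes $B_i$, $i\in[m]^d$, of side $\ell$. Since $\ell\le(2n+1)/K$, they cover at least a fraction $(1-1/K)^d$ of $\Lambda_n$.

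\paragraph{2.\ Local samples.}
For each $i$, using fresh randomness, draw $(\sigma_u)_{u\in B_i}$ from the posterior law of $(\theta_u)_{u\in B_i}$ given the observations with both endpoints in $B_i$.

\paragraph{3.\ Comparing neighbors.}
For each edge $ij$ of the grid $[m]^d$, compute
\begin{equation}\label{eq:compare}
\tY_{ij}=\sign\Big(\sum_{u\in B_i,\;v\in B_j}Y^{\eta,L}_{uv}\sigma_u\sigma_v\Big).
\end{equation}
All these pairs are observed because $2\ell\le L$.

\paragraph{4.\ Decoding on strips.}
Let $w=\lceil\log_4m\rceil$. For each axis-parallel line $D$ of $[m]^d$, fix in advance a two-dimensional $m\times w$ subgrid containing $D$. Find signs $\tau^D$ on this strip that maximize $\sum_{ij}\tY_{ij}\tau_i\tau_j$, the sum being over the edges of the strip.

For $i\in[m]^d$ and $0\le k\le d$, let $i(k)=(i_1,\dots,i_k,1,\dots,1)$. These points lead from the corner $o=(1,\dots,1)$ to $i$. Let $D_k$ be the line in direction $k$ through $i(k-1)$ and $i(k)$, and set
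\begin{equation}\label{eq:chain}
\hat s_i=\prod_{k=1}^d\tau^{D_k}_{i(k-1)}\tau^{D_k}_{i(k)} .
\end{equation}

\paragraph{5.\ Output.}
Put $\hat\theta_u=\hat s_i\sigma_u$ for $u\in B_i$. If $u$ is in no block, let $\hat\theta_u$ be an independent uniform sign. Return $T^{(n)}_{uv}=\hat\theta_u\hat\theta_v$.

\section{Renormalization}\label{sec:ren}

Define the overlap and the spin of block $i$ by
\[
M_i=\frac1N\sum_{u\in B_i}\sigma_u\theta_u,\qquad s_i=\sign(M_i).
\]
The $M_i$ are i.i.d., and their law does not depend on $n$. Call an edge $ij$ \emph{wrong} if $\tY_{ij}\ne s_is_j$. The first proposition says that Step 4 succeeds when wrong edges are rare. The second, which will make them rare, says that every sample is likely to have a large overlap.

\begin{proposition}\label{prop:decode}
Suppose that any $k$ pairwise vertex-disjoint edges of $[m]^d$ are all wrong with probability at most $\rho^k$, for every $k\ge1$. Then
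\[
\P(\hat s_i\ne s_os_i)\le256\,d\,\rho^{1/8}\qquad\text{for all }i\in[m]^d .
\]
Moreover, Step 4 can be carried out in time $O(m^{d+1}\log m)$.
\end{proposition}

\begin{proposition}\label{prop:overlap}
For every $\varepsilon>0$, we have $\P(M_o^2<q^2-\varepsilon)\to0$ as $L\to\infty$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The variables $Z_{uv}$ with $u$ and $v$ in different blocks are independent of $(\theta,\sigma)$. Hence the sum in~\eqref{eq:compare} equals
\[
N\big(a\sqrt N\,M_iM_j+g\big),
\]
where $g$ is a standard Gaussian independent of $(M_i,M_j)$. The probability $\rho$ that $ij$ is wrong therefore depends neither on the edge nor on $n$. By Proposition~\ref{prop:overlap},
\[
\rho\le2\,\P\big(|M_o|<q/2\big)+\P\big(|g|\ge a\sqrt N\,q^2/4\big)\longrightarrow0\qquad(L\to\infty).
\]
Whether $ij$ is wrong is determined by the signs, the noise and the sampling randomness inside $B_i\cup B_j$. These events are thus mutually independent for vertex-disjoint edges, and Proposition~\ref{prop:decode} applies. Since $M_i=s_i|M_i|$ and $|M_i|\le1$, the two propositions give
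\[
\E[s_o\hat s_iM_i]\ge\E|M_i|-2\,\P(\hat s_i\ne s_os_i)\ge q-o(1)
\]
as $L\to\infty$, uniformly in $i$ and $n$.

Let $X=s_o|\Lambda_n|^{-1}\sum_u\hat\theta_u\theta_u$. Vertices outside the blocks contribute zero to $\E X$, so
\[
\E X=\frac N{|\Lambda_n|}\sum_{i\in[m]^d}\E[s_o\hat s_iM_i]\ge(1-1/K)^d\,q-o(1).
\]
By the choice of $K$, this exceeds $\sqrt c\,q$ once $L\ge L_0$, where $L_0$ does not depend on $n$. Then
\[
\risk_{\Lambda_n}(T^{(n)})=\E[X^2]\ge(\E X)^2\ge cq^2 .
\]

For fixed $L$, Steps 1--3 take time $O(n^d)$, each sample being drawn by enumerating $2^N$ configurations. Step 4 takes time $O(n^{d+1}\log n)$, and Step 5 takes time $O(n^{2d})$. As $d\ge2$, the total is $O(n^{2d})$.
\end{proof}

\section{Decoding on strips: proof of Proposition~\ref{prop:decode}}\label{sec:strips}

Identify a strip with $[m]\times[w]$ and fix two distinct vertices $i,j$ in it. A \emph{cut} is an inclusion-minimal set of edges of the strip whose removal disconnects $i$ from $j$. By minimality, removing a cut leaves exactly two components, and each edge of the cut joins them.

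\begin{lemma}\label{lem:count}
There are at most $2\cdot32^k$ cuts with $k$ edges.
\end{lemma}

\begin{proof}
In a connected plane graph, the minimal disconnecting edge sets correspond to the simple cycles of the dual graph~\cite[Section 4.6]{D}. Such a cycle visits the outer face at most once. So the edges of the dual lattice $(\Z+\frac12)^2$ that cross a cut of size $k$ form a walk of $k$ steps. There are $4^k$ such walks from each starting point, and it suffices to show that at most $2\cdot8^k$ starting points are possible.

If $k\ge w$, then $m\le4^k$, and there are at most $(m+1)(w+1)\le2\cdot8^k$ dual points to choose from.

If $k<w$, then also $k<m$, so some row and some column contain no edge of the cut. That column joins the row of $i$ to the row of $j$, so the cut has an edge in one of these two rows. The vertical coordinate of the starting point is therefore within $k$ of that of $i$ or of $j$, which leaves at most $4k$ values. The same argument applies to the horizontal coordinate, and $(4k)^2\le2\cdot8^k$.
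\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decode}]
We may assume $64\rho^{1/8}\le\frac12$, since otherwise the probability bound is trivial. Let $\tau$ be the maximizer on the strip, and suppose that $\tau_i\tau_j\ne s_is_j$. Every path from $i$ to $j$ then has an edge $yz$ with $\tau_y\tau_z=-s_ys_z$, so some cut $\gamma$ consists of such edges. Flipping $\tau$ on one side of $\gamma$ changes the objective by
\[
-2\sum_{yz\in\gamma}\tY_{yz}\tau_y\tau_z=2\sum_{yz\in\gamma}\tY_{yz}s_ys_z .
\]
This cannot be positive, so at least half the edges of $\gamma$ are wrong.

The edges of the strip split into four matchings, by direction and parity. Hence $\gamma$ contains at least $|\gamma|/8$ vertex-disjoint wrong edges. For a fixed cut of size $k$, a union bound over its subsets shows that this has probability at most $2^k\rho^{k/8}$. By Lemma~\ref{lem:count},
\[
\P(\tau_i\tau_j\ne s_is_j)\le\sum_{k\ge1}2\,(64\rho^{1/8})^k\le256\,\rho^{1/8}.
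\]
A union bound over the $d$ factors in~\eqref{eq:chain} proves the first claim.

To find $\tau$, sweep through the $m$ columns. For each of the $2^w$ labelings of the current column, record the best score so far and a labeling of the previous column that attains it. Backtracking then gives a maximizer. Since $4^w\le4m$, this costs $O(mw4^w)=O(m^2\log m)$ per strip, and there are $dm^{d-1}$ strips.
\end{proof}

\section{The posterior on one block: proof of Proposition~\ref{prop:overlap}}\label{sec:post}

The definition of $q$ bounds the mean of $M_o^2$ from below. To bound $M_o^2$ itself, we compare the posterior with the one at a slightly weaker signal.

We work in the block $B=B_o$ and let the signal strength vary. Under $\P_t$, the Gaussian observations are $Y^t_{uv}=tN^{-1/2}\theta_u\theta_v+Z_{uv}$, and $\sigma$ is drawn from the posterior given $(Y^\delta,Y^t)$. The algorithm corresponds to $t=a$. For $x\in\{\pm1\}^B$ put
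\[
M(x)=\frac1N\sum_ux_u\theta_u,\qquad S(x)=N^{-3/2}\sum_{u<v}Z_{uv}x_ux_v ,
\]
where $u<v$ runs over unordered pairs of distinct vertices of $B$. Then
\begin{equation}\label{eq:energy}
N^{-3/2}\sum_{u<v}Y^t_{uv}x_ux_v=S(x)+\frac t2M(x)^2-\frac t{2N}.
\end{equation}
Let $\beta=\frac12\log\frac{1-p}p$. By Bayes' rule and~\eqref{eq:energy}, the posterior probability of $x$ is $e^{N(H_t(x)-F(t))}$, where
\[
H_t(x)=\frac\beta N\sum_{\text{edges }uv}Y^\delta_{uv}x_ux_v+tS(x)+\frac{t^2}2M(x)^2,
\qquad
F(t)=\frac1N\log\sum_xe^{NH_t(x)} .
\]
For all $t$, these are functions of the same random variables $(\theta,Y^\delta,Z)$.

\paragraph{Step 1: the energy of a sample.}
Under $\P_t$, the configurations $\sigma$ and $\theta$ are i.i.d.\ given the observations. Since $B$ is a translate of $\Lambda_{(\ell-1)/2}$, expanding the square gives
\[
\E_t[M(\sigma)^2]=\varphi_{(\ell-1)/2}(\delta,t^2)=:\psi(t).
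\]
Also, the left side of~\eqref{eq:energy} has the same law at $x=\sigma$ as at $x=\theta$. As $M(\theta)=1$, this means that
\begin{equation}\label{eq:nishimori}
S(\sigma)=\frac t2\big(1-M(\sigma)^2\big)+\xi\qquad\text{under }\P_t,
\end{equation}
where $\xi$ has the law of $S(\theta)$, a centered Gaussian of variance at most $1/(2N)$.

\paragraph{Step 2: the free energy.}
Differentiating $F$ and using~\eqref{eq:nishimori}, we get
\begin{equation}\label{eq:derivative}
\frac{\mathrm d}{\mathrm dt}\,\E F(t)=\E_t\big[S(\sigma)+tM(\sigma)^2\big]=\frac t2\big(1+\psi(t)\big).
\end{equation}
By the Efron--Stein inequality~\cite[Theorem 3.1]{BLM}, a function of independent real variables $X_k$ that is $c_k$-Lipschitz in the $k$th one has variance at most $\sum_kc_k^2\var(X_k)$. The substitution $x_u\mapsto x_u\theta_u$ shows that $F(t)$ is a function of the independent variables $Y^\delta_{uv}\theta_u\theta_v$ and $Z_{uv}\theta_u\theta_v$, each of variance at most $1$. There are at most $dN$ of the first kind, with Lipschitz constant $\beta/N$, and at most $N^2/2$ of the second, with constant $tN^{-3/2}$. Hence
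\begin{equation}\label{eq:variance}
\var F(t)\le(d\beta^2+t^2/2)/N .
\end{equation}

\paragraph{Step 3: lowering the signal.}
Fix $b\in(0,a_0)$ with $(a_0-b)/b<\varepsilon$, and take $L$ large enough that $a>b$. Write $o_\P(1)$ for a term that tends to zero in $\P_a$-probability as $L\to\infty$. The posterior probabilities at $t=b$ sum to one, so
\[
\E_a\exp\Big(N\big[H_b(\sigma)-F(b)-H_a(\sigma)+F(a)\big]\Big)=1 .
\]
By Markov's inequality, with probability at least $1-e^{-\sqrt N}$,
\begin{equation}\label{eq:markov}
H_a(\sigma)-H_b(\sigma)\ge F(a)-F(b)-N^{-1/2}.
\end{equation}
For the left side,~\eqref{eq:nishimori} gives
\[
H_a(\sigma)-H_b(\sigma)=(a-b)\Big(S(\sigma)+\frac{a+b}2M(\sigma)^2\Big)=\frac{a-b}2\big(a+bM(\sigma)^2\big)+o_\P(1).
\]
For the right side,~\eqref{eq:derivative},~\eqref{eq:variance} and the monotonicity of $\psi$ give
\[
F(a)-F(b)=\int_b^a\frac t2\big(1+\psi(t)\big)\,\mathrm dt+o_\P(1)\ge\frac{a-b}2\big(b+b\,\psi(b)\big)+o_\P(1).
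\]
Insert these in~\eqref{eq:markov} and divide by $b(a-b)/2$, which has a positive limit. With probability tending to one,
\[
M(\sigma)^2\ge\psi(b)-\frac{a-b}b+o_\P(1).
\]
By~\eqref{eq:q} we have $\liminf_{L\to\infty}\psi(b)\ge q^2$, while $(a-b)/b\to(a_0-b)/b<\varepsilon$. Therefore $\P_a(M(\sigma)^2<q^2-\varepsilon)\to0$. \qed

\end{document}
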